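# A short proof that square-free solutions of the Yang–Baxter equation with abelian permutation group are strongly retractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó, Jespers and Okniński proved that a finite square-free involutive non-degenerate solution of the Yang–Baxter equation with abelian permutation group is strongly retractable. We prove this directly from the definitions by one extremal choice. Each orbit generates a subgroup of the permutation group, and we take a non-identity element lying in as many of these subgroups as possible. The same argument gives the bound of Gateva-Ivanova and Cameron on the multipermutation level.

## 1. Introduction

### The theorem

A *solution* is a non-empty set $X$ with a map
$$r\colon X^2\to X^2,\qquad r(x,y)=(\sigma_x(y),\gamma_y(x)),$$
such that $r^2=\mathrm{id}$, every $\sigma_x$ is a bijection of $X$, and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$. It is *square-free* if $r(x,x)=(x,x)$ for all $x$. In that case the maps $\gamma_y$ are also bijective, by (3) below.

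The *permutation group*, or IYB group, of the solution is $G=\langle\sigma_x : x\in X\rangle\le \operatorname{Sym}(X)$. An *orbit* means an orbit of $G$ on $X$. The solution is *trivial* if $G=1$, that is, if $r(x,y)=(y,x)$ for all $x,y$.

Write $x\sim y$ if $\sigma_x=\sigma_y$. Write $x\mathrel{\rho}y$ if, in addition, $x$ and $y$ lie in the same orbit. A square-free solution induces solutions $\operatorname{Ret}(X)=X/{\sim}$ and $\operatorname{Ret}_\rho(X)=X/\rho$, as we check in Section 3. These were introduced in [4] and [1] respectively.

The solution is *strongly retractable* if some iterate $\operatorname{Ret}_\rho^k(X)$ is trivial. It is a *multipermutation solution* if some $\operatorname{Ret}^k(X)$ is a single point, and the least such $k$ is its *level*.

**Theorem 1** (Cedó–Jespers–Okniński [1, Theorem 2.5 and Corollary 2.9]). *Let $(X,r)$ be a finite square-free solution whose permutation group $G$ is abelian.*

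*(i) If the solution is not trivial, then some orbit contains distinct points $x,y$ with $\sigma_x=\sigma_y$.*

*(ii) The solution is strongly retractable.*

*(iii) It is a multipermutation solution of level less than $|X|$.*

Gateva-Ivanova had conjectured (iii) for all finite square-free solutions. Vendramin [9] showed that it fails without a hypothesis on $G$.

### Previous proofs

We know of three proofs of retractability in this setting.

1. **The original proof** [1] establishes (i) by contradiction. It inductively constructs an ordering of the orbits, a pair of points in each orbit, and, for each earlier orbit, a word in the generators joining that pair. The words are rewritten at every step. The deduction of (ii) uses the cyclic condition and further lemmas on the quotient.

2. **Gateva-Ivanova and Cameron** [5, Theorem 6.1] prove that the level is at most the number of orbits, and they allow $X$ to be infinite. They develop a calculus of iterated actions and combine it with an identity characterising the multipermutation level.

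3. **The brace proof** of Cedó, Jespers and Okniński [2] uses Rump's braces [8], and it does not need square-freeness. It is the simplest proof we know of. In outline, this approach runs as follows.
   - The embedding of the structure group in $\mathbb Z^X\rtimes\operatorname{Sym}(X)$ from [4] makes that group a left brace.
   - The kernel of its action on $X$ is an ideal, so $G$ is a left brace.
   - Since $G$ is abelian, this brace is two-sided and hence comes from a radical ring.
   - A finite radical ring is nilpotent, so if it is non-zero it has a non-zero annihilator.
   - An element $g$ of the annihilator satisfies $\sigma_{gx}=\sigma_x$ for all $x$.

### What is new

Our contribution is the proof in Section 2. It finds an element $g\ne1$ with $\sigma_{gx}=\sigma_x$ for all $x$ by a single extremal choice inside the group $G$. It needs no structure group, no addition on $G$ and no ring theory. It also needs no inductive construction of points or words. Sections 2 and 3 prove Theorem 1 in full and use no result from the literature.

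Section 4 is not needed for Theorem 1. It shows that the same argument gives the bound of [5], for $\operatorname{Ret}_\rho$ as well as for $\operatorname{Ret}$. We do not reprove the extension in [2] to solutions that are not square-free.

## 2. Proof of Theorem 1(i)

If $r(x,y)=(u,v)$, then
$$\sigma_x\sigma_y=\sigma_u\sigma_v\qquad\text{and}\qquad \sigma_u(v)=x. \tag{1}$$
The first equation is the first coordinate of the braid relation applied to $(x,y,z)$. The second is the first coordinate of $r(u,v)=(x,y)$.

For each orbit $O$ put $H_O=\langle\sigma_a : a\in O\rangle$.

**Lemma.** *Let $(X,r)$ be square-free with $G$ abelian, and let $g\in H_O$. Then*

*(a) $gx=x$ for all $x\in O$;*

*(b) $\sigma_{gx}\sigma_x^{-1}\in H_O$ for all $x\in X$.*

*Proof.* Let $a\in O$.

(a) The generator $\sigma_a$ fixes $a$ and commutes with $G$, so it fixes every point of $Ga=O$.

(b) Write $r(a,x)=(\sigma_a(x),b)$. By (1), we have $b\in O$ and $\sigma_a\sigma_x=\sigma_{\sigma_a(x)}\sigma_b$. Hence $\sigma_x$ and $\sigma_{\sigma_a(x)}$ are equal in $G/H_O$. So the map $x\mapsto\sigma_xH_O$ is invariant under the generators of $H_O$, and therefore under $H_O$. ∎

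*Proof of Theorem 1(i).* Choose $g\in G\setminus\{1\}$ lying in $H_O$ for as many orbits $O$ as possible. Take any $x$ with $gx\neq x$, and put
$$h=\sigma_{gx}\sigma_x^{-1}.$$
By (b), $h$ lies in every $H_O$ that contains $g$. For the orbit $P$ of $x$, we have $h\in H_P$ by the definition of $H_P$, while $g\notin H_P$ by (a). The choice of $g$ therefore forces $h=1$. So $x$ and $gx$ are distinct points of $P$ with $\sigma_{gx}=\sigma_x$. ∎

## 3. Proof of Theorem 1(ii) and (iii)

It remains to check the known fact that the two retractions are well defined and inherit the hypotheses. We include the verification, which is valid for any square-free solution, finite or not.

Let $r(x,y)=(u,v)$. By (1) and square-freeness,
$$\sigma_x\sigma_y(v)=\sigma_u\sigma_v(v)=\sigma_u(v)=x=\sigma_x(x). \tag{2}$$
Thus $v=\sigma_y^{-1}(x)$, and so
$$r(x,y)=\bigl(\sigma_x(y),\,\sigma_y^{-1}(x)\bigr),\qquad \sigma_x\sigma_y=\sigma_{\sigma_x(y)}\,\sigma_{\sigma_y^{-1}(x)}. \tag{3}$$

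The second equation shows that, for fixed $x$, the permutation $\sigma_{\sigma_x(y)}$ is determined by $\sigma_y$. Likewise, for fixed $y$, the permutation $\sigma_{\sigma_y^{-1}(x)}$ is determined by $\sigma_x$. So the generators of $G$ and their inverses preserve $\sim$. They preserve each orbit, so they also preserve $\rho$.

Hence $G$ acts on $\bar X$, where $\bar X$ is either $X/{\sim}$ or $X/\rho$. Equivalent points have the same $\sigma$, so the first equation of (3) defines a map $\bar r$ on $\bar X^2$. This map inherits involutivity, the braid relation and square-freeness from $r$. Its map $\sigma_{\bar x}$ is the permutation of $\bar X$ induced by $\sigma_x$. Therefore $(\bar X,\bar r)$ is a square-free solution whose permutation group is the image of $G$ in $\operatorname{Sym}(\bar X)$. That group is abelian if $G$ is.

*Proof of (ii).* By (i), $\operatorname{Ret}_\rho$ strictly decreases the cardinality as long as the solution is non-trivial. So some iterate is trivial. ∎

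*Proof of (iii).* The operator $\operatorname{Ret}$ strictly decreases the cardinality as long as there is more than one point. For a non-trivial solution this follows from (i), and for a trivial one all the $\sigma_x$ are equal. So a single point is reached in fewer than $|X|$ steps. ∎

As in [1], it follows that the structure group $\langle X\mid xy=uv \text{ whenever } r(x,y)=(u,v)\rangle$ is poly-$\mathbb Z$, because this holds for every finite multipermutation solution [7, Proposition 8.2.12].

## 4. The number of retractions needed

**Theorem 2.** *Let $(X,r)$ be a square-free solution, possibly infinite, with abelian permutation group and $m<\infty$ orbits. Then $\operatorname{Ret}_\rho^{m-1}(X)$ and $\operatorname{Ret}^{m-1}(X)$ are trivial. In particular, the multipermutation level is at most $m$.*

The assertion about $\operatorname{Ret}$ is due to Gateva-Ivanova and Cameron [5].

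*Proof.* For $g\in G$, let $w(g)$ be the number of orbits $O$ with $g\notin H_O$. The Lemma does not use finiteness, and the proof of Theorem 1(i) shows that for every $g\in G$,
$$gx\ne x\quad\Longrightarrow\quad w(\sigma_{gx}\sigma_x^{-1})<w(g). \tag{4}$$

Let $X_k$ be the $k$-th iterate of either retraction, with $X_0=X$. By Section 3, $G$ acts on $X_k$ compatibly with the projection $x\mapsto\bar x$, and $\sigma_x$ acts as $\sigma_{\bar x}$. We claim that $g$ acts trivially on $X_k$ whenever $w(g)\le k$.

For $k=0$ this is part (a) of the Lemma. Suppose that it holds for $k$, and let $w(g)\le k+1$. If $x\in X$ and $gx\neq x$, then $\sigma_{gx}\sigma_x^{-1}$ acts trivially on $X_k$, by (4). So the images of $gx$ and $x$ in $X_k$ have the same $\sigma$. They also lie in the same orbit, so they become equal in $X_{k+1}$. This proves the claim.

Every generator $\sigma_x$ lies in $H_{Gx}$, so $w(\sigma_x)\le m-1$. Hence $X_{m-1}$ is trivial. Finally, $\operatorname{Ret}$ sends a trivial solution to a single point. ∎

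## 5. Sources of the ideas

Part (a) of the Lemma is [1, Corollary 2.3]. Part (b) sharpens [1, Lemma 2.4], which says that $\sigma_{gx}$ and $\sigma_x$ agree on $O$. A computation with words amounting to (b) occurs inside the induction of [1], and the idea of gaining one orbit at a time also comes from that paper.

The new step is to optimise over elements of $G$ instead of constructing pairs of points. The hypothesis and the conclusion of (b) then have the same form, namely membership of $H_O$, and one choice replaces the induction.

The count in (4) is analogous to the usual proof of Fitting's theorem on products of normal nilpotent subgroups [3]. A related result for skew braces that are sums of two trivial strong left ideals is proved in [6]. The first equation of (3) is well known, and is called condition **lri** in [5].

## References

Statement numbers in [1] and [5] refer to the arXiv versions.

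[1] F. Cedó, E. Jespers, J. Okniński, *Retractability of set theoretic solutions of the Yang–Baxter equation*, Adv. Math. 224 (2010), 2472–2484. arXiv:0903.3478.

[2] F. Cedó, E. Jespers, J. Okniński, *Braces and the Yang–Baxter equation*, Comm. Math. Phys. 327 (2014), 101–116. arXiv:1205.3587.

[3] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996, Section 5.2.

[4] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[5] T. Gateva-Ivanova, P. Cameron, *Multipermutation solutions of the Yang–Baxter equation*, Comm. Math. Phys. 309 (2012), 583–621. arXiv:0907.4276.

[6] E. Jespers, Ł. Kubat, A. Van Antwerpen, L. Vendramin, *Factorizations of skew braces*, Math. Ann. 375 (2019), 1649–1663. arXiv:1905.05886.

[7] E. Jespers, J. Okniński, *Noetherian Semigroup Algebras*, Springer, 2007.

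[8] W. Rump, *Braces, radical rings, and the quantum Yang–Baxter equation*, J. Algebra 307 (2007), 153–170.

[9] L. Vendramin, *Extensions of set-theoretic solutions of the Yang–Baxter equation and a conjecture of Gateva-Ivanova*, J. Pure Appl. Algebra 220 (2016), 2064–2076. arXiv:1502.00790.
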